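\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rees}{\mathcal R}
\newcommand{\Kos}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Core of modules with arbitrary reduction number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

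\begin{abstract}
For a class of orientable modules over a Cohen-Macaulay local ring, the core is computed from a single minimal reduction, whatever the reduction number and the characteristic. The class contains the projective dimension one modules studied by Corso, Polini and Ulrich. Their theorem, now without the Gorenstein hypothesis, and its later extension by Costantini, Fouli and Hong are consequences of our result.

\medskip
\noindent{\it Mathematics Subject Classification.} Primary 13A30; Secondary 13B21, 13C10, 13D45.
\end{abstract}

\section{Introduction}

Much of what is known about the {\it Rees algebra} of an ideal $I$ comes from comparing $I$ with its {\it reductions}. Since there is no preferred reduction, one is led to the intersection of all of them, the {\it core} of $I$, introduced by D. Rees and J. Sally \cite{RS}. For many ideals this intersection can be read off from one minimal reduction $J$, by the formula $\core(I)=J^{n+1}:I^n$ for $n\gg0$. Under various hypotheses this was proved by E. Hyry and K. Smith \cite{HyS}, C. Huneke and N.V. Trung \cite{HT}, and C. Polini and B. Ulrich \cite{PU}. The formula can fail if the residue characteristic is small, and so can its most natural substitute; see \cite{F,FPU}.

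Less is known for modules. Let $R$ be a local Gorenstein ring with infinite residue field $k$, and let $E$ be a finitely generated torsionfree $R$-module of rank $e$ and analytic spread $\ell$ that satisfies $G_{\ell-e+1}$. For $E$ of projective dimension one, A. Corso, C. Polini and B. Ulrich \cite[2.4]{CPU} proved that $\core(E)=\Fitt_\ell(E)\cdot E$ exactly when the reduction number of $E$ is at most $\ell-e$, or equivalently, when $U:_RE$ is the same for all minimal reductions $U$. This includes the integrally closed modules over two-dimensional regular local rings, whose cores were determined by R. Mohan \cite{M} and related to adjoint ideals by K. Shibata \cite{S}. A. Costantini, L. Fouli and J. Hong \cite{CFH} considered orientable modules with $\ell\ge e+2$ whose Rees algebra $\bigoplus E^j$ satisfies $S_2$ and for which $\Ext^{j+1}_R(E^j,R)=0$ when $1\le j\le\ell-e-1$. They showed that $\core(E)=(U:_RE)E$ for all $U$ if and only if $U:_RE$ is independent of $U$. None of these results says what the core is when $U:_RE$ does depend on $U$.

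Our purpose is to answer this question. The ring $R$ need only be Cohen-Macaulay. Suppose first that $E$ has projective dimension one, and let $U$ be any minimal reduction, with generators $x_1,\dots,x_\ell$ and reduction number $r$. If $p=\operatorname{char}k$ is zero or exceeds $r-\ell+e+1$, we prove that
\[
\core(E)=U^{n+1}:_EE^n\qquad\text{for all } n\ge\max\{r-\ell+e+1,0\}.
\]
For every $p>0$ and all large powers $q$ of $p$, we prove that
\[
\core(E)=(x_1^q,\dots,x_\ell^q):_E\{(y_1\cdots y_\ell)^{q-1}\mid y_1,\dots,y_\ell\in E\},
\]
where products are formed in the Rees algebra. Theorem~\ref{main} gives such formulas for all orientable $E$ as above with $\Ext_R^{j+1}(E^j,R)=0$ for $1\le j\le\ell-e-2$. This condition is vacuous if $\dim R\le3$, and it holds for submodules of finite colength in free modules. As corollaries we obtain all of \cite[2.4]{CPU} over Cohen-Macaulay rings, and the theorem of \cite{CFH} without the Gorenstein and $S_2$ hypotheses and with one vanishing condition fewer. In rank one our class contains the ideals of height two treated in \cite{PU} and the equimultiple ideals of height at least two, though not the remaining ideals of \cite{PU}. The second formula seems to be new even for ideals primary to the maximal ideal.

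The proof does not proceed by induction on the rank, as those in \cite{CPU,CFH} do. We show instead that each minimal reduction is the annihilator of the class $[1/x_1\cdots x_\ell]$ in a fixed local cohomology module of the Rees algebra. The span of all these classes is then found by expanding one of them in a geometric series. This approach is dual in spirit to the use of canonical modules of blowup algebras in \cite{HyS,PU}. The device of moving a generator in a pencil and the way the characteristic enters are also present in \cite{PU}, and colons into powers of the generators appear in \cite{PUV}.

\section{The main result}

We first fix notation and collect some standard facts. Throughout, $(R,\fm,k)$ is a Noetherian local ring and $E$ is a finitely generated $R$-module. Suppose that $E$ is torsionfree of rank $e>0$. The {\it Rees algebra} $\Rees=\Rees(E)=\bigoplus E^j$ is the quotient of $\Sym(E)$ by its $R$-torsion, and $E$ is of {\it linear type} if $\Rees=\Sym(E)$. Products of submodules of $E$ are taken in $\Rees$, and $E^j=0$ for $j<0$. A submodule $U$ is a {\it reduction} if $E^{r+1}=UE^r$ for some $r\geq 0$; the least such $r$ is $r_U(E)$. A module of linear type has no proper reduction. We write $\ell=\ell(E)=\dim\Rees\otimes_Rk$. When $k$ is infinite, every reduction contains a minimal one, and the minimal reductions are the reductions generated by $\ell$ elements. Their intersection is $\core(E)$, and $r(E)$ is the minimum of their reduction numbers. The module $E$ satisfies $G_s$ if $\mu(E_\fp)\le\hgt\fp+e-1$ for $1\le\hgt\fp\le s-1$, and it is {\it orientable} if $(\bigwedge^eE)^{**}\simeq R$.

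For a standard graded Noetherian $R$-algebra $B$, the condition $\reg B=0$ means that $[H^i_{B_+}(B)]_j=0$ whenever $i+j>0$. We need two well-known descriptions of it (see \cite[Section 8.1]{BCRV} and \cite{T}).
\begin{itemize}
\item[(R1)] Let $y$ be a finite sequence generating $B_1$. Then $\reg B=0$ if and only if the Koszul homology $[H_i(y;B)]_j$ vanishes for all $j>i$. In that case $B=\Sym(B_1)$.
\item[(R2)] Let $y\in B_1$ be {\it filter-regular}, that is, let $0:_By$ vanish in large degrees. Then $\reg B=0$ if and only if $0:_By$ vanishes in positive degrees and $\reg B/yB=0$.
\end{itemize}

Our first lemma will be applied to localizations of $E$. Its proof adapts to modules the argument of M. Chardin, D. Eisenbud and B. Ulrich in \cite[4.1]{CEU}, using generic elements as in \cite{SUV}. Over Gorenstein rings, the consequence that $E$ is of linear type is due to Costantini \cite{C}.

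\begin{lemma}\label{reg}
Let $R$ be a local Cohen-Macaulay ring of dimension $d$, and let $E$ be a torsionfree orientable $R$-module of rank $e>0$ satisfying $G_{d+1}$. If $\Ext_R^{j+1}(E^j,R)=0$ for $1\le j\le d-2$, then $\reg\Rees(E)=0$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d\le1$ then $E$ is free, so let $d\ge2$. Put $n=d+e-1$, choose generators $f_1,\dots,f_n$ of $E$, and let $Z$ be an $n\times n$ matrix of variables. Passing to $R[Z]_{\fm R[Z]}$ preserves the hypotheses, and the conclusion descends. Over this ring the elements $y_i=\sum_jZ_{ij}f_j$ generate $E$. For $0\le i\le n$ set
\[
E_i=E/(Ry_1+\dots+Ry_i),\qquad B^{(i)}=\Rees/(y_1,\dots,y_i),\qquad h=i-e+1 .
\]
The integers $h$ and $i$ are related in this way throughout the proof.

Assume $h\ge0$. Let $\fq\in\Supp E_i$ lie over the prime $\fp$ of the original ring, and write $t=\mu((E_i)_\fq)$, $\mu=\mu(E_\fp)$. The space $E_i\otimes k(\fq)$ is presented by a $\mu\times i$ matrix of independent linear forms of $k(\fp)[Z]$, which has rank $\mu-t$ at $\fq$. Hence $t+i-\mu\geq0$ and $\hgt\fq\ge\hgt\fp+t(t+i-\mu)$. The right-hand side is at least $t+h$ if $\hgt\fp\ge1$, by $G_{d+1}$, and it equals $t(t+h-1)$ if $\hgt\fp=0$. Therefore:
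\begin{itemize}
\item[(i)] The primes in $\Supp E_i$ have height at least $h$, $E$ is free at those of height $h$, and $E_i$ is cyclic at all primes of height at most $h+1$.
\end{itemize}
If $\fq\in\Supp E_i$ has height $h$, then $(E_{i+1})_\fq=0$ by (i). So $(E_i)_\fq$ is cyclic, of finite length, and presented by an $e\times i$ matrix. Thus:
\begin{itemize}
\item[(ii)] For such $\fq$, the module $(E_i)_\fq=R_\fq y_{i+1}$ is isomorphic to $R_\fq$ modulo a regular sequence of length $h$. For $j\ge1$, multiplication by $y_{i+1}^{j-1}$ identifies it with $(B^{(i)}_j)_\fq=\Sym_j(E_i)_\fq$.
\end{itemize}

The generic element $y_{i+1}$ avoids every associated prime of $B^{(i)}$ not containing $B^{(i)}_+$, so it is filter-regular. By the induction hypothesis and (R2), the kernel of $B^{(i)}_j\to C^{(i)}_j:=y_{i+1}B^{(i)}_j$ has finite length for $j\ge1$. For $j=0$ and $h\le0$ this kernel is zero, since $y_1,\dots,y_e$ are linearly independent. In both cases $\Ext^s_R(C^{(i)}_j,R)\simeq\Ext^s_R(B^{(i)}_j,R)$ for $s\le d-1$. Now the exact sequences
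\begin{equation}\label{ses}
0\to C^{(i)}_{j-1}\longrightarrow B^{(i)}_j\longrightarrow B^{(i+1)}_j\to0
\end{equation}
and induction on $i$, starting from the hypothesis, give
\begin{equation}\label{van}
\Ext_R^{j+1}(B^{(i)}_j,R)=0\qquad\text{for }\max\{h,0\}\le j\le d-2 .
\end{equation}

We claim that for $0\le h\le d-1$ the module $E_i$ is unmixed, meaning that all its associated primes have height $h$. The module $E_{e-1}\simeq E/R^{e-1}$ is free in codimension one by (i), and it has positive depth at all primes of height at least two. This settles $h=0$. Moreover, exterior multiplication by $y_1\wedge\dots\wedge y_{e-1}$ embeds $E_{e-1}$ in $(\bigwedge^eE)^{**}\simeq R$, bijectively in codimension one. So $E_e$ embeds in $R/(\delta)$, where the regular element $\delta$ is the image of $y_e$. This settles $h=1$. It also shows that $C^{(e)}_0\simeq R/(\delta)$, because the image of $y_{e+1}$ is a unit at the minimal primes of $(\delta)$.

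For $h\ge1$ put $D_h=\Ext_R^h(C^{(i)}_{h-1},R)$. We have just seen that $D_1$ is cyclic. For $1\le h\le d-2$, \eqref{ses} and \eqref{van} with $j=h$ yield a surjection from $D_h$ onto $\Ext_R^{h+1}(B^{(i+1)}_h,R)\simeq D_{h+1}$. Hence $D_1,\dots,D_{d-1}$ are cyclic. Now suppose that $1\le h\le d-2$ and that $E_i$ is unmixed. If $z$ is a regular sequence of length $h$ annihilating $E_i$, then $D_h\simeq\Hom_R(C^{(i)}_{h-1},R/(z))$. So $D_h$ is unmixed and has depth at least two at the primes of height at least $h+2$. By (ii), the cyclic unmixed modules $D_h$ and $C^{(i)}_0\subset E_i$ are isomorphic at every prime of height $h$. They therefore have the same annihilator and are isomorphic. By \eqref{ses} with $j=1$, the module $E_{i+1}$ has positive depth at the primes of height at least $h+2$. In view of (i), the claim follows.

Finally, let $T^{(i)}$ consist of the elements of $\Sym(E_i)_+$ that vanish at all primes of height at most $\max\{h,0\}$. We show by descending induction that $T^{(i)}=0$, the case $i=n$ being clear. The image of $T^{(i)}$ in $\Sym(E_{i+1})$ lies in $T^{(i+1)}=0$. This is obvious for $h<0$. For $h\ge0$ it holds because at a prime of height $h+1$ each $\Sym_j(E_i)$, $j\geq1$, is isomorphic to the unmixed module $E_i$, by (i). Furthermore, at the primes of height at most $\max\{h,0\}$ the element $y_{i+1}$ is regular on $\Sym(E_i)_+$: use (ii) if $h\ge0$, and the fact that $y_1,\dots,y_e$ is a basis of $E$ there if $h<0$. Hence $T^{(i)}_j=y_{i+1}T^{(i)}_{j-1}$ for $j\ge2$. But $T^{(i)}_1=0$, by the claim if $h\ge0$, and because $E_i$ is an extension of $E_{e-1}$ by a free module if $h<0$. So $T^{(i)}=0$.

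In particular $E$ is of linear type, $B^{(i)}=\Sym(E_i)$, and $y_{i+1}$ is regular on $B^{(i)}_+$ for all $i<n$. Since $B^{(n)}=R$, the lemma follows from (R2).
\end{proof}

From now on $k$ is infinite. We work in the graded $\Rees$-module
\[
N=H^\ell_{\Rees_+}(\Rees).
\]
Let $x=x_1,\dots,x_\ell$ generate a reduction $U$ of $E$. The \v{C}ech complex of $x$ represents the elements of $N$ as fractions $[b/x^{a+1}]$, where $b\in\Rees$, $a\in\mathbb N^\ell$ and $x^{a+1}=\prod x_i^{a_i+1}$. We abbreviate $[1/x_1\cdots x_\ell]\in N_{-\ell}$ to $[1/x]$. If $|a'|\ge|a|$, then
\begin{equation}\label{rule}
x^{a'}[1/x^{a+1}]=[1/x]\ \text{ for }a'=a,\qquad x^{a'}[1/x^{a+1}]=0\ \text{ for }a'\ne a .
\end{equation}
One can always enlarge the denominator of a fraction, and one can lower $|a|$ as long as the numerator lies in $U\Rees$. Consequently
\begin{equation}\label{gen}
N_{j-\ell}=\sum_{|a|=n}E^{j+n}\,[1/x^{a+1}]\qquad\text{if } j,n\ge0\text{ and }j+n\ge r_U(E).
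\end{equation}
In particular $N_{-\ell}$ is a finitely generated $R$-module.

The next lemma is the heart of the argument. It recovers a minimal reduction from its class in $N$.

\begin{lemma}\label{ann}
Let $R$ be a local Cohen-Macaulay ring with infinite residue field, and let $E$ be a torsionfree orientable $R$-module of rank $e>0$ with $m=\ell-e\ge1$. Assume that $E$ satisfies $G_{m+1}$ and that $\Ext_R^{j+1}(E^j,R)=0$ for $1\le j\le m-2$. Let $x_1,\dots,x_\ell$ generate a reduction $U$ of $E$, and let $f\in E$.
\begin{itemize}
\item[{\rm(a)}] $\hgt(U:_RE)\ge m+1$.
\item[{\rm(b)}] $f\in U$ if and only if $f\,[1/x]=0$.
\item[{\rm(c)}] If $\Ext^m_R(E^{m-1},R)=0$ and $fE^{m-1}[1/x]=0$, then $f\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
The Koszul homology in (R1) is a finitely generated $R$-module. So the primes $\fp$ with $\reg\Rees_\fp\ne0$ form a closed set $V(\fa)$, and $\hgt\fa\ge m+1$ by Lemma~\ref{reg}. Outside $V(\fa)$ the module $E$ is of linear type, hence equal to $U$. This proves (a), and we may assume $\fa\neq R$.

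Let $I$ be a minimal injective resolution of $R$ and set $J=I/\Gamma_\fa(I)$. The terms of $J$ are direct sums of injective hulls of modules $R/\fp$ with $\fp\notin V(\fa)$. Thus $\Hom_R(-,J)$ takes a bounded complex with cohomology supported in $V(\fa)$ to an exact complex. Moreover $J^i=I^i$ for $i\le m$, and $J_\fp=I_\fp$ for $\fp\notin V(\fa)$.

Let $C$ be the \v{C}ech complex $0\to\Rees\to\bigoplus\Rees_{x_i}\to\cdots$, whose cohomology is $H^\bullet_{\Rees_+}(\Rees)$. On the free locus of $E$, the module $H^e(C_{-e})$ is naturally dual to $\bigwedge^eE$, hence trivial by orientability. The complement of this locus has codimension at least two, so restriction to it defines a map $H^e(C_{-e})\to R$ that is bijective in codimension one. The inclusion of the canonical truncation $(C_{-e})^{\le e}$ into $C_{-e}$ is a quasi-isomorphism outside $V(\fa)$, by the definition of regularity. Hence the composite
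\[
(C_{-e})^{\le e}\longrightarrow H^e(C_{-e})[-e]\longrightarrow R[-e]\longrightarrow J[-e]
\]
extends, up to homotopy, to a chain map $\tau\colon C_{-e}\to J[-e]$. Define a complex $M$ of graded $\Rees$-modules and a homogeneous $\Rees$-linear chain map $\psi\colon C\to M$ by
\[
M_j=\Hom_R(E^{-e-j},J)[-e],\qquad\psi(u)(b)=\tau(bu).
\]
If $\hgt\fp\le1$, then $\Rees_\fp$ is a polynomial ring in $e$ variables over $R_\fp$. The usual description of its local cohomology shows that $\psi_\fp$ is a quasi-isomorphism.

Let $\Kos$ be the Koszul complex of $x$ over $\Rees$, with $\bigwedge^iR^\ell\otimes\Rees(-i)$ in cohomological degree $-i$. The component of $\Kos\otimes\psi$ of internal degree one is a map
\[
\alpha\colon A=[\Kos\otimes C]_1\longrightarrow D=[\Kos\otimes M]_1 .
\]
As $\Kos\otimes C\to\Kos$ is a quasi-isomorphism, $A$ is quasi-isomorphic to the complex $R^\ell\to E$ given by $x$, in degrees $-1,0$. The projection of $\Kos$ onto its term $\Rees(-\ell)$ gives a commutative diagram
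\[
\begin{array}{ccc}
E/U=H^0(A)&\longrightarrow&H^\ell(C_{1-\ell})=N_{1-\ell}\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H^0(D)&\longrightarrow&H^\ell(M_{1-\ell}).
\end{array}
\]
The top arrow is the natural map from Koszul cohomology to local cohomology, and it sends $f$ to $\pm f[1/x]$. We are going to show that the bottom and left arrows are injective.

The kernel of $D\to M_{1-\ell}[\ell]$ is filtered by the complexes $\bigwedge^iR^\ell\otimes M_{1-i}[i]$ with $i\le\ell-1$. Putting $j=i-e-1\le m-2$, we have
\[
H^i(M_{1-i})=H^{j+1}(\Hom_R(E^j,J))=\Ext_R^{j+1}(E^j,R)=0 .
\]
So the bottom arrow is injective.

By the self-duality of the Koszul complex, $D\simeq\Hom_R([\Kos]_{m-1},J)[m]$. Outside $V(\fa)$ the sequence $x$ generates $E$, so by (R1) the only homology of $[\Kos]_{m-1}$ there is $Y=[H_{m-1}(x;\Rees)]_{m-1}$, at the left end. Hence $D$ is quasi-isomorphic to $\Hom_R(Y,J)[1]$. In particular $H^i(D)=0$ for $i<-1$, and $H^{-1}(D)=\Hom_R(Y,R)$ is torsionfree. The torsionfree module $H^{-1}(A)=\ker(R^\ell\to E)$ has depth at least two at the primes of height at least two. Since $H^{-1}(\alpha)$ is bijective in codimension one, it is therefore bijective. Thus the mapping cone $Q$ of $\alpha$ has no cohomology in degrees below $-1$, and $H^{-1}(Q)\simeq\ker H^0(\alpha)$. This submodule of $E/U$ is supported in $V(\fa)$, so it equals the local hypercohomology module $H^{-1}_\fa(Q)$. Now $H^\bullet_\fa(D)=0$, because the terms of $D$ are direct sums of $R_\fp$-modules with $\fp\notin V(\fa)$. Hence $H^{-1}_\fa(Q)\simeq H^0_\fa(A)$, which vanishes as $H^0_\fa(E)=0=H^1_\fa(R^\ell)$. So the left arrow is injective as well.

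We conclude that $f\in U$ whenever the class $\theta=\psi(f[1/x])\in H^m(\Hom_R(E^{m-1},J))$ is zero. Since $U[1/x]=0$, this proves (b). In the situation of (c) we have $b\theta=0$ in $H^\ell(M_{-e})=H^m(J)$ for all $b\in E^{m-1}$. Thus a cocycle representing $\theta$ maps $E^{m-1}$ into the image of $I^{m-1}\to I^m$. It is then a cocycle of $\Hom_R(E^{m-1},I)$, hence a coboundary by assumption. So $\theta=0$.
\end{proof}

Let $\Sigma\subset N_{-\ell}$ be the $R$-module generated by the classes $[1/x']$, where $x'$ runs through all sequences of $\ell$ elements that generate a reduction of $E$. We now describe $\Sigma$ in terms of one such sequence. We shall use the following remark more than once.
\begin{itemize}
\item[(V)] Let $g(t)$ be a polynomial in several variables with coefficients in an $R$-module, and let $u\in R[t]\setminus\fm R[t]$. The values $g(\lambda)$ at the points $\lambda$ over $R$ for which $u(\lambda)$ is a unit generate the same module as the coefficients of $g$.
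\end{itemize}
Indeed, let $W'\subset W$ be these two modules. The image of $ug$ over the vector space $W/(W'+\fm W)$ vanishes at every point over the infinite field $k$. So the image of $g$ is zero, and Nakayama's lemma applies.

\begin{lemma}\label{span}
Let $R$ be a Noetherian local ring with infinite residue field, let $E$ be a torsionfree $R$-module of positive rank, and let $x_1,\dots,x_\ell$ generate a reduction of $E$. Then $\Sigma$ is generated by the classes $[y^a/x^{a+1}]$, where $y^a=y_1^{a_1}\cdots y_\ell^{a_\ell}$ with $y_1,\dots,y_\ell\in E$ and $a\in\mathbb N^\ell$.
\end{lemma}

\begin{proof}
The \v{C}ech complex of $x$ shows that for any $R$-algebra $S$, the $\ell$-th local cohomology of $\Rees\otimes_RS$ with respect to its irrelevant ideal is $N\otimes_RS$. Fractions are compatible with homomorphisms of such algebras $S$.

Fix $y_1,\dots,y_\ell\in E$, take variables $t=t_1,\dots,t_\ell$, and let $x(t)$ be the sequence of the elements $x_i-t_iy_i$. Over $S_q=R[t]/(t_1^q,\dots,t_\ell^q)$ we have
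\begin{equation}\label{w}
x_i^q=(x_i-t_iy_i)\,w_i,\qquad\text{where } w_i=\sum_{j<q}t_i^j\,y_i^j\,x_i^{q-1-j}.
\end{equation}
So the transformation law for fractions gives
\begin{equation}\label{series}
[1/x(t)]=[w_1\cdots w_\ell/x_1^q\cdots x_\ell^q]=\sum_{a_1,\dots,a_\ell<q}t^a\,[y^a/x^{a+1}]\qquad\text{in }N\otimes_RS_q .
\end{equation}

For large $r$, the finitely generated $R[t]$-module $E^{r+1}[t]/(x(t))E^r[t]$ vanishes at the maximal ideal $(\fm,t)$, by Nakayama's lemma. It is thus annihilated by a polynomial $u$ with $u(0)$ a unit. If $x(1,\dots,1)$ also generates a reduction, then the same argument and prime avoidance allow us to assume that $u(1,\dots,1)$ is a unit too. The class $[1/x(t)]$ is defined over $R[t]_u$. After replacing $u$ by a power, we can write it as $g/u$ with $g\in N_{-\ell}[t]$. Let $W$ be the module generated by the coefficients of $g$.

Specializing to the rings $S_q$ shows that $g=u\sum_at^a[y^a/x^{a+1}]$ as formal power series. Since $u$ is invertible in $R[[t]]$, the module $W$ is generated by the classes $[y^a/x^{a+1}]$, $a\in\mathbb N^\ell$. On the other hand, if $\lambda\in R^\ell$ and $u(\lambda)$ is a unit, then $x(\lambda)$ generates a reduction and $[1/x(\lambda)]=g(\lambda)/u(\lambda)$. These classes generate $W$ by (V), so $W\subset\Sigma$. Conversely, given $x'$, take $y_i=x_i-x_i'$ and $\lambda=(1,\dots,1)$ to see that $[1/x']$ lies in the corresponding module $W$.
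\end{proof}

We can now prove the main result. For ideals, the counterparts of (b) and (c) are found in \cite[2.3, 4.4 and 4.5]{PU}.

\begin{theorem}\label{main}
Let $R$ be a local Cohen-Macaulay ring whose residue field is infinite of characteristic $p\ge0$. Let $E$ be a finitely generated torsionfree orientable $R$-module of rank $e>0$ with $\ell=\ell(E)\ge e+1$. Assume that $E$ satisfies $G_{\ell-e+1}$ and that
\[
\Ext_R^{j+1}(E^j,R)=0\qquad\text{for }1\le j\le\ell-e-2 .
\]
Put $c=\ell-e-1$ if this vanishing also holds for $j=\ell-e-1$, and $c=0$ otherwise. Let $U$ be any minimal reduction of $E$, with generators $x_1,\dots,x_\ell$, and write $r=r_U(E)$.
\begin{itemize}
\item[{\rm(a)}] Let $P_q\subset\Rees(E)$ be the $R$-module generated by the elements $(y_1\cdots y_\ell)^{q-1}$ with $y_i\in E$. Then
\[
\core(E)=(x_1^q,\dots,x_\ell^q)\Rees(E):_EP_q
\]
for all large powers $q$ of $p$ if $p>0$, and for all large integers $q$ if $p=0$.
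\item[{\rm(b)}] For $n\ge\max\{r-c,0\}$ the module $U^{n+1}:_EE^n$ depends neither on $U$ nor on $n$, and
\[
U^{n+1}:_EE^n\ \subset\ \core(E)\ \subset\ (U:_RE)\,U .
\]
\item[{\rm(c)}] If $p=0$ or $p>r-c$, then
\[
\core(E)=U^{n+1}:_EE^n\qquad\text{for all }n\ge\max\{r-c,0\}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Applying Lemma~\ref{ann}(b) to every minimal reduction, we obtain
\begin{equation}\label{core}
\core(E)=0:_E\Sigma .
\end{equation}

(a) Let $f\in\core(E)$, let $y_1,\dots,y_\ell\in E$, and let $q\ge1$ be arbitrary. In the notation of the previous proof, consider the complex
\[
S_q^\ell\xrightarrow{\ x(t)\ }E\otimes_RS_q\xrightarrow{\ [1/x(t)]\ }N_{1-\ell}\otimes_RS_q .
\]
Its $(t)$-adic filtration is finite. The associated graded complex is a direct sum of copies of $R^\ell\to E\to N_{1-\ell}$, which is exact by Lemma~\ref{ann}(b). Hence the displayed complex is exact. Now $f[1/x(t)]=0$ by \eqref{series}, \eqref{core} and Lemma~\ref{span}. So $f$ is an $S_q$-linear combination of the elements $x_i-t_iy_i$, and \eqref{w} gives $fw_1\cdots w_\ell\in(x_1^q,\dots,x_\ell^q)(\Rees\otimes_RS_q)$. Taking the coefficient of $(t_1\cdots t_\ell)^{q-1}$, we find $f(y_1\cdots y_\ell)^{q-1}\in(x_1^q,\dots,x_\ell^q)\Rees$.

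For the other inclusion, note that $\Sigma\subset N_{-\ell}$ is finitely generated. So for large $q$ it is generated by the classes $[y^a/x^{a+1}]$ with all $a_i<q$. The module $P_q$ contains $\prod_i(x_i+\lambda_iy_i)^{q-1}$ for every $\lambda\in R^\ell$. By (V) it contains $\prod_i\binom{q-1}{a_i}x_i^{q-1-a_i}y_i^{a_i}$. The binomial coefficients are units of $R$ when $p=0$ or $q$ is a power of $p$. Hence $\Sigma\subset P_q\,[1/x_1^q\cdots x_\ell^q]$. An element of the colon module therefore annihilates $\Sigma$, and it lies in the core by \eqref{core}.

(b) Put $K=U:_RE$ and $V=0:_EN_{c-\ell}$. The module $V$ involves neither $U$ nor $n$, and it is contained in every minimal reduction by Lemma~\ref{ann}(b),(c). We show that $V=U^{n+1}:_EE^n$. If $fE^n\subset U^{n+1}$, then $f\in V$ by \eqref{rule} and \eqref{gen}.

Conversely, let $f\in V$. We prove that $fE^{j-1}\subset U^j$ for all $j\ge1$, the case $j=1$ being known. Assume this for some $j$, and write a given $b\in fE^{j-1}$ as $\sum_{|a|=j}\gamma_ax^a$ with $\gamma_a\in R$. By \eqref{rule},
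\[
\gamma_aE^{c+1}[1/x]=bE^{c+1}[1/x^{a+1}]\subset fN_{c-\ell}=0 .
\]
So $\gamma_aE\subset U$, again by Lemma~\ref{ann}(b),(c). Thus $bE\subset U^{j+1}$, which completes the induction.

Finally, let $f=\sum\gamma_ix_i\in\core(E)$ and $y\in E$. The class $[y/x_1\cdots x_i^2\cdots x_\ell]$ belongs to $\Sigma$ by Lemma~\ref{span}, and its product with $f$ is $\gamma_iy[1/x]$. Hence $\gamma_iy\in U$. We have shown that
\begin{equation}\label{coeff}
\textstyle\sum\gamma_ix_i\in\core(E)\quad\Longrightarrow\quad\gamma_1,\dots,\gamma_\ell\in K .
\end{equation}

(c) Take $n=\max\{r-c,0\}$. As $n!$ is a unit, polarization shows that $E^j$ is generated by $j$-th powers of elements of $E$ for $j\le n$. By Lemma~\ref{span} we then have $E^n[1/x^{a+1}]\subset\Sigma$ whenever $|a|=n$. So $N_{c-\ell}=E^c\Sigma$ by \eqref{gen}, and \eqref{core} gives $\core(E)\subset V$. Now apply (b).
\end{proof}

Our first corollary contains the main theorem of \cite{CFH}.

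\begin{corollary}\label{balanced}
In the setting of Theorem~\ref{main}, the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $(U:_RE)E\subset\core(E)$ for every minimal reduction $U$;
\item[{\rm(b)}] $\core(E)=(U:_RE)U=(U:_RE)E$ for every minimal reduction $U$;
\item[{\rm(c)}] $U:_RE$ is the same for all minimal reductions $U$.
\end{itemize}
Moreover, the equalities in {\rm(b)} hold for any minimal reduction $U$ with $r_U(E)\le c+1$.
\end{corollary}

\begin{proof}
Conditions (a) and (b) are equivalent by Theorem~\ref{main}(b). Condition (a) says that $U:_RE\subset U':_RE$ for all minimal reductions $U$ and $U'$, which is (c). If $r_U(E)\le c+1$, then $EN_{c-\ell}\subset N_{c+1-\ell}=E^{c+1}[1/x]$ by \eqref{gen}, and this module is annihilated by $U:_RE$. Hence $(U:_RE)E\subset0:_EN_{c-\ell}\subset\core(E)\subset(U:_RE)U$.
\end{proof}

We turn to modules of projective dimension one. For Gorenstein rings, the six equivalent conditions below constitute \cite[2.4]{CPU}. The link between the last three goes back to \cite{U}.

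\begin{corollary}\label{pd1}
Let $R$ be a local Cohen-Macaulay ring with infinite residue field, and let $E$ be a finitely generated $R$-module of projective dimension one, with rank $e$ and analytic spread $\ell$. Suppose that $E$ satisfies $G_{\ell-e+1}$ and is torsionfree in codimension one. Then Theorem~\ref{main} applies to $E$, with $c=\ell-e-1$. Furthermore, the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $(U:_RE)E\subset\core(E)$ for some minimal reduction $U$;
\item[{\rm(b)}] $\core(E)=(U:_RE)U=(U:_RE)E$ for every minimal reduction $U$;
\item[{\rm(c)}] $\core(E)=\Fitt_\ell(E)\cdot E$;
\item[{\rm(d)}] $U:_RE$ is the same for all minimal reductions $U$;
\item[{\rm(e)}] $U:_RE=\Fitt_\ell(E)$ for every minimal reduction $U$;
\item[{\rm(f)}] $r(E)\le\ell-e$.
\end{itemize}
\end{corollary}

\begin{proof}
The module $E$ is torsionfree, free in codimension one, and orientable. Also $m=\ell-e\ge1$. Otherwise a minimal reduction would be free and equal to $E$ in codimension one, hence equal to $E$.

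Let $0\to G\xrightarrow{\varphi}F\to E\to0$ be a free resolution, and consider the Koszul strands
\[
\Kos^{(j)}(\varphi)\colon\quad0\to\textstyle\bigwedge^jG\to\bigwedge^{j-1}G\otimes F\to\dots\to\Sym_j(F)\to0 .
\]
At the primes of height at most $m$, the algebra $\Sym(E)$ is torsionfree and is defined in $\Sym(F)$ by the regular sequence of linear forms given by $\varphi$ \cite[Propositions 3 and 4]{A}. By the acyclicity lemma, $\Kos^{(j)}(\varphi)$ resolves $\Sym_j(E)$ for $j\le m+1$. For $j\le m$ the associated primes of $\Sym_j(E)$ thus have height at most $m$, so $\Sym_j(E)=E^j$, and this module has projective dimension at most $j$. This proves the first assertion.

Given a minimal reduction $U$, choose $F=R^\ell\oplus F'$ so that the basis of $R^\ell$ maps to generators $x_1,\dots,x_\ell$ of $U$. Let $g$ be the rank of $F'$. Then $G$ has rank $g+m$, and the component $\varphi'\colon G\to F'$ of $\varphi$ presents $E/U$. The ideal $K=U:_RE$ has height at least $m+1$ by Lemma~\ref{ann}(a). When the ideal of maximal minors has the generic grade, it is the annihilator of the cokernel \cite[3.1]{BE}. Hence
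\[
K=I_g(\varphi')\subset I_g(\varphi)=\Fitt_\ell(E).
\]
This gives (c) $\Rightarrow$ (a). Corollary~\ref{balanced} gives (f) $\Rightarrow$ (a) and (e) $\Rightarrow$ (d) $\Rightarrow$ (b) $\Rightarrow$ (a), and (e) and (b) together give (c). It remains to deduce (e) and (f) from (a). Take $U$ as in (a). We may assume $K\ne R$, since otherwise $E=U=\core(E)$.

View the rows $\rho_1,\dots,\rho_g$ of $\varphi'$ and the remaining rows $\sigma_1,\dots,\sigma_\ell$ of $\varphi$ as elements of $G^*$, and identify $\bigwedge^{g+m}G^*$ with $R$. We claim that
\begin{equation}\label{rows}
\textstyle\sigma_i\wedge\bigwedge^mG^*\ \subset\ L:=\sum_j\rho_j\wedge\bigwedge^mG^*\qquad\text{for all }i .
\end{equation}
Let $\pi_j$ be the exterior product of the rows of $\varphi'$ other than $\rho_j$. Define $\beta\colon\bigwedge^{m+1}G^*\to R^g$ by $\beta(\eta)=(\eta\wedge\pi_j)_j$, so that $\beta(L)=KR^g$. Given $\omega\in\bigwedge^mG^*$ and $j$, let $v\in G$ be the element with $\lambda(v)=\lambda\wedge\omega\wedge\pi_j$ for all $\lambda\in G^*$. Since $\varphi'(v)\in KF'$, the relation $\varphi(v)$ shows that $\sum_i\sigma_i(v)x_i\in KE\subset\core(E)$. So $\sigma_i(v)\in K$ by \eqref{coeff}. Hence $\beta(\sigma_i\wedge\omega)\in\beta(L)$, and it suffices to see that $\ker\beta\subset L$. This is clear for $g=1$, so let $g\geq2$. Under the isomorphism $\bigwedge^{m+1}G^*\simeq\bigwedge^{g-1}G$, the map $\beta$ becomes $\bigwedge^{g-1}\varphi'$ up to signs, and $L$ becomes the image of the contraction $F'^*\otimes\bigwedge^gG\to\bigwedge^{g-1}G$. As $I_g(\varphi')$ has the generic grade, the Buchsbaum-Rim complex of $\bigwedge^{g-1}\varphi'$ is acyclic \cite[2.4]{BR}. In particular the sequence
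\[
\textstyle\bigoplus_{s\ge2}\bigwedge^sF'^*\otimes\bigwedge^{g-1+s}G\longrightarrow\bigwedge^{g-1}G\longrightarrow\bigwedge^{g-1}F',
\]
whose first map is contraction, is exact. Thus $\ker\beta\subset L$, and \eqref{rows} is proved.

The ideal $I_g(\varphi)$ is generated by the products of $g$ rows of $\varphi$ with elements of $\bigwedge^mG^*$. By \eqref{rows} these rows can be replaced, one at a time, by rows of $\varphi'$. So $\Fitt_\ell(E)=K$. For any minimal reduction $U'$, condition (a) now gives $K\subset U':_RE\subset\Fitt_\ell(E)=K$. This is (e).

To prove (f), consider the map $\Kos^{(m+1)}(\varphi)\to\Kos^{(m+1)}(\varphi')$ induced by $F\to F'$. The second complex is exact outside $V(K)$, where $\varphi'$ is surjective with kernel of rank $m$. By the acyclicity lemma it resolves $\Sym_{m+1}(E/U)$. Now $H^i_K(R)=0$ for $i\le m$. So for a module $X$ with a finite free resolution of length $m+1$ and last differential $\partial$, there is a natural isomorphism
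\[
H^0_K(X)\simeq\ker\bigl(\partial\otimes H^{m+1}_K(R)\bigr)=\Hom_R\bigl(\operatorname{coker}\partial^*,H^{m+1}_K(R)\bigr).
\]
Our map of resolutions is the identity on $\bigwedge^{m+1}G$, and by \eqref{rows} the image of $\partial^*$ is $L$ for both of them. Hence $H^0_K(\Sym_{m+1}(E))$ maps onto $H^0_K(\Sym_{m+1}(E/U))=\Sym_{m+1}(E/U)$. Thus $\Sym_{m+1}(E)$ is the sum of $U\Sym_m(E)$ and its torsion, that is, $E^{m+1}=UE^m$.
\end{proof}

The next corollary places no restriction on the projective dimension. Through the embedding $E\subset E^{**}$, it applies to every nonfree torsionfree module over a two-dimensional regular local ring, whereas the modules in \cite{M,S} are integrally closed.

\begin{corollary}\label{colength}
Let $R$ be a local Cohen-Macaulay ring of dimension $d\ge2$ with infinite residue field $k$, and let $E$ be a proper submodule of finite colength in $F=R^e$. Then Theorem~\ref{main} applies to $E$. In particular, if $U$ is a minimal reduction, $r=r_U(E)$, and $\operatorname{char}k$ is zero or exceeds $r$, then
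\[
\core(E)=U^{r+1}:_EE^r .
\]
\end{corollary}

\begin{proof}
The module $E$ agrees with $F$ on the punctured spectrum, so it is orientable and satisfies $G_d$. It is not free, hence $\ell\ge e+1$ as in the previous proof. Also $\ell\le d+e-1$ by \cite[2.3]{SUV}. For $1\le j\le\ell-e-2$ we have $j+2<d$, and so $\Ext_R^{j+1}(E^j,R)\simeq\Ext_R^{j+2}(\Sym_j(F)/E^j,R)=0$.
\end{proof}

Compatibility with flat base change, obtained in \cite[2.5]{CPU} for $r(E)\le\ell-e$, also holds for all reduction numbers.

\begin{corollary}
Let $R$ and $E$ be as in Theorem~\ref{main}, and let $R\to S$ be a flat local homomorphism to a local Cohen-Macaulay ring. Then $\core(E\otimes_RS)=\core(E)\otimes_RS$.
\end{corollary}

\begin{proof}
The hypotheses pass to $E\otimes_RS$, which has Rees algebra $\Rees\otimes_RS$ and minimal reduction $U\otimes_RS$. Let $f_1,\dots,f_n$ generate $E$. By (V), over either ring $P_q$ is generated by the coefficients of the polynomial $\prod_{i=1}^{\ell}(\sum_jZ_{ij}f_j)^{q-1}$. The claim now follows from Theorem~\ref{main}(a), because the colon commutes with flat extensions.
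\end{proof}

\begin{remark}
The inequality $p>r-c$ in Theorem~\ref{main}(c) cannot be relaxed to $p\ge r-c$. Let $k$ be an infinite field of characteristic two, $R=k[u,v,w]_{(u,v,w)}/(w^3)$, and $I=(u^2,v^2,uw,vw)$. Corollary~\ref{colength} applies, with $c=0$ and $r(I)=2$. Fouli's computation \cite[4.1]{F} shows that $\core(I)\ne J^{n+1}:I^n$ for a general minimal reduction $J$ and all $n\geq1$. The core of this ideal is nevertheless given by Theorem~\ref{main}(a).
\end{remark}

\end{document}
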